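\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Closed-form wave functions for the three-particle problem\\
with two- and three-body interactions}

\vspace{1cm}
{\bf Abstract}
\end{center}

The three-particle Hamiltonian containing both the two-body trigonometric
potential of Sutherland and its three-body analogue is solved in closed form for
two independent couplings. Every bound state, i.e., every Jacobi polynomial of
type G$_2$, is given by a Rodrigues formula involving a power of one fixed
third-order operator. Complex powers of this operator change the three-body
coupling by an arbitrary amount. They turn the series solutions of the Sutherland
problem into those of the full one, and yield the G$_2$ Harish-Chandra series as
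an explicit multiple hypergeometric series.

\bigskip\noindent
PACS: 03.65.Fd, 02.30.Gp, 02.30.Ik
\newpage

Much of the usefulness of the Sutherland model~\cite{sutherland} comes from a
detailed knowledge of its wave functions. Explicit formulas are available for the
Jack polynomials describing its bound states~\cite{stanley,lassalle,mangazeev},
and for its non-polynomial solutions~\cite{noumi}. For three particles, a
three-body potential can be added without spoiling integrability, the resulting
model being associated with the exceptional root system G$_2$~\cite{perelomov}.
Quesne~\cite{quesne} showed that when the three-body potential acts alone, the
wave functions are again Jack polynomials, and asked what happens when both
potentials are present.\par

The spectrum of the full problem is known. Its polynomial and series solutions
exist by the general theory of Heckman and Opdam~\cite{heckman}, and Rosenbaum,
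Turbiner, and Capella~\cite{rosenbaum} brought the Hamiltonian to a triangular
algebraic form, from which they computed the first few wave functions (see
also~\cite{li}). A general wave function can be generated by recursion, as a
determinant~\cite{diejen}, as a sum over subwords or alcove walks~\cite{sahi},
or by a string of different shift operators~\cite{opdam}. The size of the
determinant, or the number of nested steps, grows with the quantum numbers.
Closed expressions are known for special couplings, such as those giving the
G$_2$ characters~\cite{nunez}, and in the Toda limit~\cite{ishii}. To our
knowledge, none has been given for arbitrary couplings, whereas for the other
rank-two system with several couplings, BC$_2$, explicit expansions go back
to Ref.~\cite{ks}.\par

Here we shall obtain such expressions. We shall first write the shift operator
for the three-body coupling in a form whose iterates collapse to a single power.
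We shall then continue this power to complex exponents, and solve one family of
states by a generating function. Together, these steps give all the bound states,
as well as the series solutions for generic spectral parameters. The wave
functions of Ref.~\cite{quesne} will be recovered as a special case.\par

With $\hbar=1$ and particles of mass $1/2$, we consider
\begin{equation}
  H=-\sum_{i=1}^3\partial_i^2+2\kappa(\kappa-1)a^2\sum_{i<j}\csc^2(ax_{ij})
  +6\lambda(\lambda-1)a^2\sum_{i<j}\csc^2(ay_{ij}),  \label{eq:H}
\end{equation}
where $x_{ij}=x_i-x_j$ and $y_{ij}=x_i+x_j-2x_k$, $k$ being the remaining index.
The free centre-of-mass motion will be discarded. We set
\begin{equation}
  \psi_0=\prod_{i<j}|\sin(ax_{ij})|^{\kappa}|\sin(ay_{ij})|^{\lambda},\qquad
  \mu=\kappa+\lambda,\qquad Q(r,s)=r^2+3rs+3s^2 .
\end{equation}
As in Ref.~\cite{quesne}, let $v_i=\exp(-2\mathrm{i}ax_{jk})$ for cyclic $(ijk)$,
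$\zeta_1=\sum_iv_i$, and $\zeta_2=\sum_iv_i^{-1}$. Up to normalization, the
variables of Ref.~\cite{rosenbaum} are
\begin{equation}
  u=\zeta_1+\zeta_2-6=-4\sum_{i<j}\sin^2(ax_{ij}),\qquad
  w=d^2=-64\prod_{i<j}\sin^2(ax_{ij}),
\end{equation}
where $d=\zeta_1-\zeta_2$. We shall also need
$\rho=(\zeta_1-3)(\zeta_2-3)=(u^2-w)/4$ and the discriminant
\begin{equation}
  D=\prod_{i<j}(v_i-v_j)^2=-64\prod_{i<j}\sin^2(ay_{ij})
  =\rho^2-4u^3+18u\rho-27u^2+108\rho .  \label{eq:D}
\end{equation}
Taking $u$ and $w$ as independent variables, we define
\begin{equation}
  p=\partial_u,\qquad B=4w\partial_w^2+(4\kappa+2)\partial_w,\qquad
  \Box=p^2-B,\qquad \E=u\partial_u+2w\partial_w .
\end{equation}
\par

On functions of $u$ and $w$, one has $\psi_0^{-1}H\psi_0=8a^2L_\lambda$, with
\begin{equation}
  L_\lambda=\E(\E+2\kappa+3\lambda)-\rho\,\Box+Q(\kappa,\lambda)
  +6(3\E+3\mu+1-2up)\,p .  \label{eq:L}
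\end{equation}
Indeed, for $\kappa=0$ the relative Hamiltonian of Ref.~\cite{quesne}, with the
ground-state energy restored, is $8a^2$ times
\[
  \tfrac14(3u^2+24u+d^2)\partial_u^2+2(u+9)d\,\partial_u\partial_d
  +\tfrac14(u^2+3d^2)\partial_d^2+(3\lambda+1)(\E+6\partial_u)+3\lambda^2 .
\]
The two-body potential adds $\frac14\kappa(\kappa-1)(1-u^2/d^2)$, and the extra
factor $|d|^\kappa$ in $\psi_0$ replaces $\partial_d$ by $\partial_d+\kappa/d$.
The terms in $u^2/d^2$ cancel, and Eq.~(\ref{eq:L}) follows from
$B=\partial_d^2+2\kappa d^{-1}\partial_d$. The dependence on $\kappa$ will usually
be left implicit.\par

Let $\alpha=\rho/u^2$ and $\beta=u^3/\rho^2$, so that $u/\rho=\alpha\beta$,
$1/u=\alpha^2\beta$, and $D/\rho^2$ is a polynomial in $\alpha,\beta$ with
constant term~1. For any complex $r$ and $s$,
\begin{equation}
  p\,u^r\rho^s=\frac{u}{\rho}\Bigl(\frac s2+r\alpha\Bigr)u^r\rho^s,\qquad
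  \Box\,u^r\rho^s=\frac1\rho\bigl[s(r+s+\kappa)+r(r-1)\alpha\bigr]u^r\rho^s .
  \label{eq:monomial}
\end{equation}
Hence $L_\lambda u^r\rho^s$ equals $Q(r+\kappa,s+\lambda)u^r\rho^s$, plus terms of
higher order in $\alpha$ and~$\beta$. We look for formal solutions of
\begin{equation}
  L_\lambda\Phi^\lambda_{m,n}=Q(m+\kappa,n+\lambda)\Phi^\lambda_{m,n},\qquad
  \Phi^\lambda_{m,n}=u^m\rho^n\sum_{i,j\ge0}c_{ij}\alpha^i\beta^j,\qquad c_{00}=1.
  \label{eq:Phi}
\end{equation}
If $u^m\rho^n\alpha^i\beta^j=u^r\rho^s$, the recursion determining $c_{ij}$
requires division by
\begin{align}
  Q(m+\kappa,n+\lambda)-Q(r+\kappa,s+\lambda)
  &=i(m+\kappa)+3j(n+\lambda)-Q(i,-j)\nonumber\\
  &=i(r+\kappa)+3j(s+\lambda)+Q(i,-j).  \label{eq:denominator}
\end{align}
We call complex parameters generic if they avoid a countable family of
hyperplanes, including those where~(\ref{eq:denominator}) vanishes for some
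$(i,j)\ne(0,0)$. The solution~(\ref{eq:Phi}) is then unique. Its coefficients are
rational in all the parameters, and are polynomials in $\lambda$ when $m$,
$\kappa$, and $n+\lambda$ are kept fixed. Since $\alpha$ and $\beta$ are $v_2$ and
$v_3/v_2$ times invertible power series in these two variables,
$\Phi^\lambda_{m,n}$ is the Harish-Chandra series of type G$_2$. As a series in
$v_2$ and $v_3/v_2$, it converges when both have modulus less than
one~\cite{heckman}. For imaginary~$a$, it gives the Jost solution of the
scattering problem.\par

For $m,n\in\N=\{0,1,\ldots\}$, the recursion involves only the finitely many
monomials with $r,s\ge0$, because $L_\lambda$ preserves polynomials. If
$\kappa,\lambda\ge0$, the second form of~(\ref{eq:denominator}) is then positive.
There is thus a unique polynomial solution $P_{m,n}$ of~(\ref{eq:Phi}). It is
continuous in $\kappa,\lambda\ge0$, and equals $\Phi^\lambda_{m,n}$ for generic
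couplings. These are the G$_2$ Jacobi polynomials. The functions $\psi_0P_{m,n}$
have energies $8a^2Q(m+\kappa,n+\lambda)$, and form a complete orthogonal set on
each of the triangles into which the lines $wD=0$ divide the plane of relative
coordinates~\cite{heckman}.\par

We can now state the main result. With $(x)_k=\Gamma(x+k)/\Gamma(x)$, let
\begin{equation}
  F^\lambda_m=\sum_{i,j,k\ge0}
  \frac{(-1)^{j+k}(-m)_{2i+j+3k}\,(1-m-2\kappa)_{j+k}\,(1-2m-3\mu)_{2j}\;
  u^{m-2i-j-3k}\rho^iw^k}
  {i!\,j!\,k!\,(1-m-\kappa)_{i+j+2k}\,(1-m-\mu)_{j+k}\,(1-2m-2\kappa-3\lambda)_j}
  \label{eq:F}
\end{equation}
and
\begin{equation}
  N_{m,n}=(n+2\lambda)_n\,(m+n+\kappa+2\lambda)_n\,(m+2n+\kappa+3\lambda)_n .
\end{equation}
For $m\in\N$, the sum~(\ref{eq:F}) is restricted to $2i+j+3k\le m$, and at
$\kappa=0$ it is understood as the limit $\kappa\to0^+$. Whenever $\lambda$ is
replaced by another value, $\mu$ changes with it. {\em For all $m,n\in\N$ and all
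$\kappa,\lambda\ge0$, one has}
\begin{equation}
  P_{m,n}=\frac{D^{1/2-\lambda}}{N_{m,n}}\,
  \bigl(8\partial_u^3-\partial_t\Box\bigr)^n
  \left[t^{2n+\lambda-\kappa-2}\,\bigl(D^{\lambda+n-1/2}F^{\lambda+n}_m\bigr)
  \Bigl(\frac ut,\frac w{t^2}\Bigr)\right]\bigg|_{t=1}.  \label{eq:rodrigues}
\end{equation}
Here $t$ is an auxiliary variable, and the same branch of $\log D$ is used in both
powers. The extension to complex $m$ and $n$ is Eq.~(\ref{eq:series}) below. The
proof has four steps.\par

The first step is the intertwining relation
\begin{equation}
  G_\lambda L_\lambda=L_{\lambda+1}G_\lambda,\qquad
  G_\lambda=8p^3+(\E+\mu+2)\,\Box .  \label{eq:shift}
\end{equation}
Third-order operators with this property were found by Opdam~\cite{opdam} for
G$_2$, and earlier for A$_2$~\cite{vretare}. What we need is the two-term
form~(\ref{eq:shift}), which we check directly. The relevant commutators are
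\begin{gather*}
  [p,\Box]=0,\qquad [p,\E]=p,\qquad [\Box,\E]=2\Box,\qquad [p,u]=1,\qquad
  [\Box,u]=2p,\\
  [\Box,\rho]=\E+\kappa+1,\qquad [p^3,\rho]=\tfrac32(up+1)p .
\end{gather*}
Write $L_\lambda=L'_\lambda+L''_\lambda$, where $L''_\lambda$ is the last term
of~(\ref{eq:L}), and let $X=\E+\mu+2$. Using
$Q(\kappa,\lambda+1)-Q(\kappa,\lambda)=3\kappa+6\lambda+3$, we get
\begin{gather*}
  \Box L'_\lambda=L'_{\lambda+1}\Box,\qquad p^3L''_\lambda=L''_{\lambda+1}p^3,\\
  8\bigl(p^3L'_\lambda-L'_{\lambda+1}p^3\bigr)=24Xp^3-12(up+1)p\,\Box,\\
  X\Box L''_\lambda=6X(3X+1-2up)p\,\Box-24Xp^3,\\
  L''_{\lambda+1}X\Box=6(X+1)(3X-2-2up)p\,\Box .
\end{gather*}
The third line minus the fourth is the opposite of the second. Since $X$ commutes
with $L'_{\lambda+1}$, Eq.~(\ref{eq:shift}) follows.\par

The second step is to iterate $G_\lambda$. Let $A$ and $C$ be any commuting
operators, and $X$ any operator such that $AX=(X+b+1)A$ and $CX=(X+b)C$ for some
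number~$b$. With $X_q=X+(b-1)q$, one has
\begin{equation}
  (A+X_{q-1}C)\cdots(A+X_1C)(A+X_0C)
  =\sum_{l=0}^q\binom ql\,(X_{q-1}+l)_{q-l}\,A^lC^{q-l}.  \label{eq:binomial}
\end{equation}
This is proved by induction on $q$. When the right-hand side is multiplied on the
left by $A+X_qC$, the coefficient of $A^lC^{q+1-l}$, $l\le q$, becomes
\[
  (X_q+l+1)_{q-l}\left[\binom qlX_q+\binom q{l-1}(X_q+q+1)\right],
\]
and the bracket equals $\binom{q+1}l(X_q+l)$. For $A=8p^3$, $C=\Box$,
$X=\E+\mu+2$, and $b=2$, we obtain
\begin{equation}
  S^q_\lambda\equiv G_{\lambda+q-1}\cdots G_{\lambda+1}G_\lambda
  =\sum_{l=0}^q\binom ql\,(\E+\mu+q+l+1)_{q-l}\,(2p)^{3l}\,\Box^{q-l}.
  \label{eq:iterate}
\end{equation}
Equivalently, for any function $f(u,w)$,
\begin{equation}
  S^q_\lambda f=\bigl(8\partial_u^3-\partial_t\Box\bigr)^q
  \left[t^{q-\mu-1}f(u/t,w/t^2)\right]\Big|_{t=1}.  \label{eq:power}
\end{equation}
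To see this, give $t$, $u$, $w$ the degrees 1, 1, 2. After $p^{3l}\Box^{q-l}$ has
acted, the bracket is homogeneous of degree $-(\mu+q+l+1)$. At $t=1$, the operator
$(-\partial_t)^{q-l}$ therefore acts on it as $(\E+\mu+q+l+1)_{q-l}$.\par

The third step is to replace $q$ by a complex number. For a single relative
coordinate, this is the familiar use of fractional integrals to change the
parameters of Jacobi functions~\cite{koornwinder}. By
Eq.~(\ref{eq:monomial}), in the coordinates $(u,\rho)$ the operator $\Box$ reads
$\partial_u^2+(u\partial_u+\rho\partial_\rho+\kappa+1)\partial_\rho$. So
Eq.~(\ref{eq:binomial}) applies again, now with $b=1$, and gives
\[
  \Box^qu^r\rho^s=\sum_{k=0}^q\binom qk(-r)_{2k}\,
  \frac{\Gamma(s+1)\,\Gamma(r+s+\kappa+1-k)}
  {\Gamma(s+1-q+k)\,\Gamma(r+s+\kappa+1-q)}\,u^{r-2k}\rho^{s-q+k}.
\]
Inserting this into~(\ref{eq:iterate}), we find for $\sigma\in\N$
\begin{align}
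  S^\sigma_\lambda u^r\rho^s=\sum_{k,l\ge0}&
  \frac{\Gamma(s+1)\,\Gamma(r+s+\kappa+1-k)\,\Gamma(r+2s+\mu+1-l)}
  {\Gamma(s+1-\sigma+k+l)\,\Gamma(r+s+\kappa+1-\sigma+l)\,
  \Gamma(r+2s+\mu+1-\sigma)}\nonumber\\
  &\times\frac{(-1)^{k+l}(-\sigma)_{k+l}(-r)_{2k}}{k!\,l!}\,
  (2p)^{3l}\,u^{r-2k}\rho^{s-\sigma+k+l}.  \label{eq:complex}
\end{align}
The remaining derivatives are elementary, since $(2p)^qu^r\rho^s/q!$ is the
coefficient of $\tau^q$ in $(u+2\tau)^r(\rho+u\tau+\tau^2)^s$. We take
Eq.~(\ref{eq:complex}) as the definition of $S^\sigma_\lambda$ for
complex~$\sigma$. By~(\ref{eq:monomial}), its $(k,l)$ term is
$u^r\rho^{s-\sigma}\alpha^k\beta^l$ times a polynomial in~$\alpha$. The operator
can therefore be applied termwise to the series~(\ref{eq:Phi}), each coefficient of
the result being a finite sum. No pole occurs if none of $n$, $m+n+\kappa$, and
$m+2n+\mu$ is an integer.\par

{\em Under this condition, and if the denominators~(\ref{eq:denominator}) do not
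vanish, one has for every complex $\sigma$}
\begin{equation}
  S^\sigma_\lambda\Phi^\lambda_{m,n}=
  \frac{\Gamma(n+1)\,\Gamma(m+n+\kappa+1)\,\Gamma(m+2n+\mu+1)}
  {\Gamma(n+1-\sigma)\,\Gamma(m+n+\kappa+1-\sigma)\,\Gamma(m+2n+\mu+1-\sigma)}\,
  \Phi^{\lambda+\sigma}_{m,n-\sigma}.  \label{eq:transmutation}
\end{equation}
For $\sigma\in\N$, the left-hand side is an eigenfunction of $L_{\lambda+\sigma}$
by~(\ref{eq:shift}). Its leading coefficient is read from the term $k=l=0$
of~(\ref{eq:complex}), and uniqueness gives~(\ref{eq:transmutation}). For general
$\sigma$, divide both sides by the displayed gamma quotient, and compare the
coefficients of $u^m\rho^{n-\sigma}\alpha^i\beta^j$. On the left we get a rational
function of $\sigma$, because $r-m$ and $s-n$ are integers. On the right we get a
polynomial in $\sigma$, because $(n-\sigma)+(\lambda+\sigma)$ is fixed. The two
agree on $\N$, hence identically. The zeros of the gamma quotient are covered by
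continuity.\par

The fourth step is to show that $\Phi^\lambda_{m,0}=F^\lambda_m$. Consider the
generating function
\begin{equation}
  \G=\sum_{i,k\ge0}\frac{(\mu)_{i+2k}}{i!\,k!\,(\kappa+\frac12)_k}
  \Bigl(\frac{zu}2\Bigr)^i\Bigl(\frac{z^2(1+4z)w}{16}\Bigr)^k
  =\sum_{l\ge0}g_l(u,w)\,z^l .  \label{eq:generating}
\end{equation}
It is suggested by the generating function of the one-row Jack
polynomials~\cite{stanley}, averaged over $d$ as in Poisson's integral for Bessel
functions. Comparison of coefficients gives $2p\G=z(\E+\mu)\G$ and
$B\G=(1+4z)p^2\G$. Consequently,
\[
  -\rho\,\Box\G=\Bigl(zu^2p^2-\frac z{1+4z}\,wB\Bigr)\G,\qquad
  L''_\lambda\G=3z(3\E+3\mu+1-2up)(\E+\mu)\G .
\]
The operators on the right are diagonal on the monomials $u^iw^k$. Thus
$[L_\lambda-Q(\kappa,\lambda)]\G$ is obtained by multiplying the $(i,k)$ term
of~(\ref{eq:generating}) by
\[
  e(e+2\kappa+3\lambda)+z(2e+2k+3\mu)(2e+2k+3\mu+1)
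  -\frac{4z}{1+4z}\,k\bigl(k+\kappa-\tfrac12\bigr),
\]
where $e=i+2k$. With $\theta=z\partial_z$, the operator
$\theta(\theta+2\kappa+3\lambda)+z(2\theta+3\mu)(2\theta+3\mu+1)$ multiplies
$z^e(1+4z)^k$ by exactly the same factor. Taking the coefficient of $z^l$, we
arrive at the two-term relation
\begin{equation}
  L_\lambda g_l=Q(l+\kappa,\lambda)\,g_l+(2l+3\mu-2)(2l+3\mu-1)\,g_{l-1},
  \qquad g_{-1}=0 .
\end{equation}
For $m\in\N$, it follows that
\begin{equation}
  \sum_{j=0}^m\frac{(-1)^j(1-2m-3\mu)_{2j}}{j!\,(1-2m-2\kappa-3\lambda)_j}\,g_{m-j}
  \label{eq:onerow}
\end{equation}
is an eigenfunction with eigenvalue $Q(m+\kappa,\lambda)$.\par

To make $g_l$ explicit, we use the two standard expansions of the Gegenbauer
polynomial $T^\kappa_l=\rho^{l/2}C^\kappa_l\bigl(u/(2\sqrt\rho)\bigr)/(2\kappa)_l$,
\[
  T^\kappa_l=\sum_i\frac{(u/2)^{l-2i}(w/16)^i}{i!\,(l-2i)!\,(\kappa+\frac12)_i}
  =\sum_i\frac{(-1)^i(\kappa)_{l-i}\,u^{l-2i}\rho^i}{i!\,(l-2i)!\,(2\kappa)_l}.
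\]
Expanding the powers of $1+4z$ in~(\ref{eq:generating}) produces the first of them.
Passing to the second, and using
$4^k(\kappa)_k(\kappa+\frac12)_k=(2\kappa)_{2k}$, we get
\[
  g_l=\sum_{3k\le l}\frac{(\mu)_{l-k}\,w^k\,T^{\kappa+k}_{l-3k}}
  {4^kk!\,(\kappa+\frac12)_k}
  =\sum_{2i+3k\le l}\frac{(-1)^i(\mu)_{l-k}(\kappa)_{l-i-2k}\,u^{l-2i-3k}\rho^iw^k}
  {i!\,k!\,(l-2i-3k)!\,(2\kappa)_{l-k}} .
\]
After division by $(\mu)_m(\kappa)_m/[m!\,(2\kappa)_m]$, the
polynomial~(\ref{eq:onerow}) becomes~(\ref{eq:F}). The general monomial
of~(\ref{eq:F}) is $u^m\alpha^i(\alpha^2\beta)^{j+k}(1-4\alpha)^k$, so that
$F^\lambda_m$ has the form required in~(\ref{eq:Phi}). Hence
$F^\lambda_m=\Phi^\lambda_{m,0}$ for $m\in\N$ and generic couplings. On both sides,
the coefficient of any $u^m\alpha^i\beta^j$ is rational in $m$. The equality
therefore holds for generic complex $m$ too.\par

Let us now combine these steps. The Hamiltonian~(\ref{eq:H}) is unchanged by
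$\lambda\to1-\lambda$, while $\psi_0$ is multiplied by a constant times
$|D|^{1/2-\lambda}$. Thus
$L_{1-\lambda}D^{\lambda-1/2}=D^{\lambda-1/2}L_\lambda$, and by uniqueness
\begin{equation}
  D^{\lambda-1/2}\,\Phi^\lambda_{m,n}=\Phi^{1-\lambda}_{m,n+2\lambda-1}.
  \label{eq:reflection}
\end{equation}
In particular,
$D^{\lambda+n-1/2}F^{\lambda+n}_m=\Phi^{1-\lambda-n}_{m,2n+2\lambda-1}$. By
Eq.~(\ref{eq:transmutation}), the operator $S^n_{1-\lambda-n}$ maps this series to
$N_{m,n}\Phi^{1-\lambda}_{m,n+2\lambda-1}$. A second use of~(\ref{eq:reflection})
shows that {\em for generic complex $m$, $n$, $\kappa$, $\lambda$,}
\begin{equation}
  \Phi^\lambda_{m,n}=\frac{D^{1/2-\lambda}}{N_{m,n}}\,
  S^n_{1-\lambda-n}\left[D^{\lambda+n-1/2}F^{\lambda+n}_m\right].
  \label{eq:series}
\end{equation}
The same argument applies when $m,n\in\N$ and only the couplings are generic.
Equation~(\ref{eq:power}) then turns~(\ref{eq:series}) into~(\ref{eq:rodrigues}),
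both sides of which are rational in $u$, $w$, $\kappa$, and~$\lambda$. For
$\kappa>0$ and $\lambda\ge0$, no denominator in~(\ref{eq:F}) vanishes, and
$N_{m,n}>0$ even at $\kappa=0$. Continuity therefore gives~(\ref{eq:rodrigues}) for
all $\kappa,\lambda\ge0$, which completes the proof.\par

Every ingredient of Eq.~(\ref{eq:series}) is explicit. The powers of $D$ are
multinomial series by~(\ref{eq:D}), while $F$ and $S$ are given by~(\ref{eq:F})
and~(\ref{eq:complex}). Each coefficient $c_{ij}$ is thus a finite sum of
products of gamma functions and their reciprocals, and the number of summation
indices does not depend on $i$, $j$, $m$, or~$n$. Moreover, taking the initial
coupling in~(\ref{eq:transmutation}) equal to zero shows that, generically,
\begin{equation}
  \Phi^\lambda_{m,n}\ \propto\ S^\lambda_0\,\Phi^0_{m,n+\lambda}.
\end{equation}
Since $\Phi^0_{m,n+\lambda}$ solves the Sutherland problem, a three-body
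interaction of any strength is switched on by one operator, whose
definition~(\ref{eq:complex}) does not involve the energy. Differential shift
operators achieve this only for integer~$\lambda$.\par

As examples, the two fundamental polynomials are
\[
  P_{1,0}=u+\frac{6(3\mu+1)}{2\kappa+3\lambda+1},\qquad
  P_{0,1}=\rho+\frac{3(3\mu+2)}{\kappa+3\lambda+2}
  \left[u+\frac{2(3\mu+1)}{\kappa+2\lambda+1}\right].
\]
For $\kappa=\lambda=1$, they reduce to $u+7$ and $\rho+4u+14$, the characters of
the 7- and 14-dimensional representations of G$_2$. For the same couplings, the
constant term of~(\ref{eq:F}) is $(2m+5)(m+4)!/(120\,m!)$, in agreement with
Weyl's dimension formula.\par

Let us next return to the purely three-body problem, which corresponds to
$\kappa=0$ or~1. Let $J^\lambda_{m,n}$ be the Jack polynomial in the $v_i$ with
parameter $\lambda^{-1}$ and partition $\{m+2n,n\}$, normalized so that its leading
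term is $\zeta_1^{m+n}\zeta_2^n$. These are the relative wave functions of
Ref.~\cite{quesne}. Splitting them into even and odd parts in $d$, and using the
uniqueness of $P_{m,n}$, we find $J^\lambda_{0,n}=P_{0,n}|_{\kappa=0}$ and
$2J^\lambda_{m,n}=P_{m,n}|_{\kappa=0}+d\,P_{m-1,n}|_{\kappa=1}$ for $m\ge1$.
Multiplication by $d$ intertwines the operators $\Box$ for $\kappa=1$ and
$\kappa=0$, and the two constants $N$ coincide. The two instances
of~(\ref{eq:rodrigues}) can therefore be added. In the homogeneous variables
$\zeta_{1,2}=3t+(u\pm d)/2$, their sum reads
\begin{equation}
  J^\lambda_{m,n}=\frac{D^{1/2-\lambda}}{N_{m,n}}
  \bigl(\partial_{\zeta_1}^3+\partial_{\zeta_2}^3
  -\partial_t\partial_{\zeta_1}\partial_{\zeta_2}\bigr)^n
  \left[t^{2n+\lambda-2}\bigl(D^{\lambda+n-1/2}J^{\lambda+n}_{m,0}\bigr)
  \Bigl(\frac{\zeta_1}t,\frac{\zeta_2}t\Bigr)\right]\bigg|_{t=1},
\end{equation}
with $N_{m,n}$ taken at $\kappa=0$. In this case the Rodrigues operator has
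constant coefficients.\par

The same happens whenever $M=2\kappa+1$ is a positive integer. If one writes
$w=d_1^2+\cdots+d_M^2$, then $B$ is the radial Laplacian, and
$8\partial_u^3-\partial_t\Box$ has constant coefficients in $t,u,d_1,\ldots,d_M$.
Equation~(\ref{eq:L}) is then quadratic in the generators of affine
transformations of $(u,d_1,\ldots,d_M)$. Hence $L_\lambda$ is the restriction to
O($M$)-invariant functions of an element of the enveloping algebra of
sl($M+2,\R$). The hidden sl($3,\R$) symmetry of Ref.~\cite{quesne} is the case
$M=1$.\par

In conclusion, the three-particle problem with both trigonometric interactions
has been solved explicitly for two independent couplings. All its bound states are
given by Eq.~(\ref{eq:rodrigues}), and its generic series solutions by
Eq.~(\ref{eq:series}). Solutions with different three-body couplings are related
by Eq.~(\ref{eq:transmutation}).\par

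The operator $S^\sigma_\lambda$ has been defined here on series. It would be
interesting to realize it as an integral operator on the solutions that are
regular at the walls, although positive formulas of this kind can fail for other
root systems~\cite{rosler}. One may also ask whether Eq.~(\ref{eq:power}) has a
counterpart for the Macdonald polynomials of type G$_2$, or for the root
system~F$_4$.

\begin{thebibliography}{99}

\bibitem{sutherland} B. Sutherland, Phys. Rev. A {\bf 4}, 2019 (1971); {\bf 5},
1372 (1972).

\bibitem{stanley} R. P. Stanley, Adv. Math. {\bf 77}, 76 (1989).

\bibitem{lassalle} M. Lassalle and M. Schlosser, Adv. Math. {\bf 202}, 289 (2006).

\bibitem{mangazeev} V. V. Mangazeev, {\em An analytic formula for the $A_2$ Jack
polynomials}, arXiv:math/0701677.

\bibitem{noumi} M. Noumi and J. Shiraishi, {\em A direct approach to the bispectral
problem for the Ruijsenaars--Macdonald $q$-difference operators}, arXiv:1206.5364.

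\bibitem{perelomov} M. A. Olshanetsky and A. M. Perelomov, Phys. Rep. {\bf 94}, 313
(1983).

\bibitem{quesne} C. Quesne, {\em An exactly solvable three-particle problem with
three-body interaction}, Phys. Rev. A {\bf 55}, 3931 (1997).

\bibitem{heckman} G. J. Heckman and E. M. Opdam, Compositio Math. {\bf 64}, 329
(1987); G. J. Heckman, {\em ibid.} {\bf 64}, 353 (1987).

\bibitem{rosenbaum} M. Rosenbaum, A. Turbiner, and A. Capella, Int. J. Mod. Phys. A
{\bf 13}, 3885 (1998).

\bibitem{li} H. Li, J. Sun, and Y. Xu, SIGMA {\bf 8}, 067 (2012).

\bibitem{diejen} J. F. van Diejen, L. Lapointe, and J. Morse, Compositio Math.
{\bf 140}, 255 (2004).

\bibitem{sahi} S. Sahi, Duke Math. J. {\bf 101}, 77 (2000); A. Ram and M. Yip,
Adv. Math. {\bf 226}, 309 (2011).

\bibitem{opdam} E. M. Opdam, Compositio Math. {\bf 67}, 21 (1988); Invent. Math.
{\bf 98}, 1 (1989).

\bibitem{nunez} J. Fern\'andez N\'u\~nez, W. Garc\'{\i}a Fuertes, and A. M.
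Perelomov, {\em Generating functions and multiplicity formulas: the case of rank
two simple Lie algebras}, arXiv:1506.07815.

\bibitem{ishii} T. Ishii, Canad. J. Math. {\bf 62}, 563 (2010).

\bibitem{ks} T. H. Koornwinder and I. G. Sprinkhuizen-Kuyper, SIAM J. Math. Anal.
{\bf 9}, 457 (1978).

\bibitem{vretare} L. Vretare, SIAM J. Math. Anal. {\bf 15}, 805 (1984); see also
R. J. Beerends, Compositio Math. {\bf 66}, 145 (1988).

\bibitem{koornwinder} T. H. Koornwinder, Ark. Mat. {\bf 13}, 145 (1975).

\bibitem{rosler} M. R\"osler and M. Voit, {\em Sonine formulas and intertwining
operators in Dunkl theory}, arXiv:1902.02821.

\end{thebibliography}
\end{document}
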